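# Calibration-Free Joint Anomaly-Feature Selection at the Sharp Recovery Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Choosing $k$ anomalous samples together with $m$ explanatory features is a quadratic binary problem whose coefficients are usually calibrated feature by feature. We show that in the planted model this calibration can be dropped. An objective built from within-feature ranks is unaffected by increasing feature-wise distortions of any size. With Gaussian noise it still attains the recovery threshold of a perfectly calibrated oracle, including the constant. Under mild conditions on the budgets, we find the exact boundary of this phenomenon, beyond which no method succeeds at any signal strength. For entrywise calibration error, we determine the joint threshold for all matrix shapes and prove a lower bound for every feature-first rule. The rank objective fits existing CG-XY-QAOA circuits without additional qubits or gates.

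## 1 Introduction

An analyst with a fixed review budget must decide which records to inspect and which measurements explain them. Given a score matrix $U\in\mathbb R^{N\times D}$, the joint version of this task is

$$
\max_{|S|=k,\ |F|=m} B_U(S,F),\qquad B_U(S,F)=\sum_{i\in S}\sum_{j\in F}U_{ij}. \tag{1}
$$

This is a Quadratic Unconstrained Binary Optimization (QUBO) cost restricted to two cardinality constraints. Taipale [1] introduced the Coupling-Grouped XY-QAOA (CG-XY-QAOA) ansatz for it.

**Calibration sensitivity.** The main theoretical result of [1] concerns a planted block of height $\mu$, noise of scale $\sigma$, and entrywise calibration error $\eta$. With $\mathcal M=\binom Nk\binom Dm$, the maximizer of (1) is correct with probability $1-\delta$ if

$$
\mu\ge 2\eta+2\sigma\sqrt{\log((\mathcal M-1)/\delta)/\min(k,m)}. \tag{2}
$$

The corresponding condition for ranking features by column sums contains $2N\eta/k$ in place of $2\eta$. Both conditions are only sufficient, and both become vacuous when calibration error is large. The same work identifies feature-aligned drift as the most harmful kind of error.

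**Contributions.**

1. **Zero sensitivity to feature-wise miscalibration.** A rank QUBO attains the optimal calibrated threshold under arbitrary increasing distortions of each feature (Theorem 3). Corollary 5 locates the boundary between settings where calibration is unnecessary and settings where it is indispensable.
2. **A separation from all feature-first rules.** We replace (2) by a finite-sample bound that is asymptotically exact for every shape (Theorem 1). Against it we prove a lower bound for all feature-first rules, which is attained when $D$ and $\sigma/\eta$ are $N^{o(1)}$ (Theorem 2).
3. **Unknown noise, sparse costs and efficient recovery.** We extend the rank guarantee to non-Gaussian noise, to a cost with a vanishing fraction of the couplings, and to a convex relaxation (Propositions 6–8).

## 2 Related Work

**Submatrix localization.** Kolar et al. [2] gave minimax bounds up to constants. Butucea, Ingster and Suslina [3] found the sharp constant for exactly calibrated Gaussian data when $k,m\to\infty$ and $k/N,m/D\to0$; see also Hajek, Wu and Xu [4]. The threshold formula in Theorem 1 is that of [3], as is the division of competitors by overlap. Our version is nonasymptotic, allows sub-Gaussian noise and calibration error, and covers bounded budgets. Chen and Xu [5] analyzed the relaxation used in Proposition 8. Recent sharp results [6, 7] concern detection with a known noise law.

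**Rank methods.** The closest work is by Arias-Castro and Liu [8], who scan within-row ranks to detect a submatrix. Their guarantee requires $\min(k,m)\gg\log\max(N,D)$ and loses a factor $\sqrt{\pi/3}$ for Gaussian noise. Stoepker, Castro and Arias-Castro [9] detect anomalous samples from within-feature ranks. We obtain exact recovery, with no loss in the constant. Normal scores are classical, and they are also used in Gaussian copula estimation [10, 11]. The efficiency inequality in Proposition 6 is due to Chernoff and Savage [12], with the short proof of Gastwirth and Wolff [13].

**Adversarial perturbations.** The harmlessness of changes that favor the planted solution is familiar from semirandom models [14, 15]. Smirnov [16] studies when bounded attacks on a Gaussian sample can be detected. For a single unperturbed column, higher criticism can outperform the maximum test [17]. Theorem 2 shows that small calibration error removes this advantage.

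## 3 Rank-Calibrated Bipartite Selection

### 3.1 Calibration Model and Objective

Let $1\le k<N$ and $1\le m<D$. The planted block is $P^\star=S^\star\times F^\star$, with $|S^\star|=k$ and $|F^\star|=m$. The ideal and observed weights are

$$
W^\star_{ij}=\mu\mathbf 1\{(i,j)\in P^\star\}+\sigma\xi_{ij},\qquad
\widehat W_{ij}=g_j(W^\star_{ij}+\Delta_{ij}),\qquad \|\Delta\|_\infty\le\eta .
$$

The $\xi_{ij}$ are independent, centered and 1-sub-Gaussian, meaning $\mathbb Ee^{\lambda\xi_{ij}}\le e^{\lambda^2/2}$. "Gaussian noise" means that they are standard normal. The maps $g_j$ are unknown and strictly increasing. Both $g_j$ and $\Delta$ may depend on $W^\star$ and $P^\star$. The model of [1] is the case $g_j=\mathrm{id}$.

We say that the QUBO on $U$ *recovers* if $(S^\star,F^\star)$ is the unique maximizer of (1). In lower bounds the planted pair is uniformly distributed. Limits are taken as $N\to\infty$, with the other model parameters varying freely and the slack $\epsilon\in(0,1)$ fixed.

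**Threshold.** Put $\theta=\max(\theta_{\rm row},\theta_{\rm col},\theta_{\rm blk})$, where

$$
\theta_{\rm row}=\frac{\sqrt{2\log k}+\sqrt{2\log(N-k)}}{\sqrt m},\quad
\theta_{\rm col}=\frac{\sqrt{2\log m}+\sqrt{2\log(D-m)}}{\sqrt k},\quad
\theta_{\rm blk}=\sqrt{\frac{2\log\mathcal M}{km}} .
$$

Its finite-sample version is

$$
T=(1+\epsilon)\theta+\frac{10}{\epsilon}\sqrt{\frac{\log(8/\delta)}{\min(k,m)}},\qquad \delta\in(0,1).
$$

The second term of $T$ is always $o(\theta)$ for fixed $\epsilon$ and $\delta$ (Section S1).

**Rank weights.** Write $\Phi$ and $\phi$ for the standard normal distribution function and density, $Z$ for a standard normal variable, and $[x]_L$ for $x$ clipped to $[-L,L]$. Let $R_{ij}$ be the increasing rank of $\widehat W_{ij}$ in column $j$, with ties broken by index. The *rank QUBO* is (1) with $U=A$, where

$$
A_{ij}=v_{R_{ij}},\qquad v_r=\Big[\Phi^{-1}\Big(\frac{r-1/2}{N}\Big)\Big]_L. \tag{3}
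$$

In asymptotic statements, $L>0$ is defined by $\phi(L)=(k/N)\log^2(N/k)$. The matrix $A$ does not depend on the $g_j$. Computing it requires no reference window and no knowledge of $\mu$ or $\sigma$.

### 3.2 Joint Signal and Feature-First Separation

**Theorem 1 (Joint threshold under entrywise error).** *Let $g_j=\mathrm{id}$.*

*(a) For all $N,D,k,m$, the QUBO on $\widehat W$ recovers with probability at least $1-\delta$ if $\mu\ge2\eta+\sigma T$.*

*(b) If the noise is Gaussian and $\mu\le2\eta+(1-\epsilon)\sigma\theta$, there is an admissible $\Delta$ under which every estimator succeeds with probability $o(1)$.*

Section S1 gives the proof. The exact threshold is therefore $2\eta+\sigma\theta$. Apart from its dependence on $\delta$, the noise term in (2) equals $\sigma\sqrt{2\max(k,m)}\,\theta_{\rm blk}$, which can be polynomially larger.

A *feature-first rule* is any procedure, possibly randomized, that outputs $m$ features $\widehat F$ from the $D$ individually sorted columns of $\widehat W$. The class includes sums, medians, maxima, higher criticism, and all comparisons between the columns' empirical distributions.

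**Theorem 2 (Threshold for all feature-first rules).** *Let $g_j=\mathrm{id}$, let the noise be Gaussian, and assume $k\le N/2$ and $h:=\min(\eta/\sigma,1)\ge1/N$.*

*(a) Suppose that*

$$
\mu\le2\eta+\sigma\Big(\sqrt{2\log(Nh)}-\sqrt{2\log k}-\epsilon\sqrt{\log N}\Big)_+ .
$$

*Then there is an admissible $\Delta$ under which every feature-first rule satisfies*

$$
\Pr(\widehat F=F^\star)\le\frac1{D-m+1}+o(1),\qquad
\frac{\mathbb E|\widehat F\cap F^\star|}{m}\le\frac mD+o(1).
$$

*(b) If $\log D=o(\log N)$, selecting the $m$ largest column maxima returns $F^\star$ with probability $1-o(1)$ whenever*

$$
\mu\ge2\eta+\sigma\Big(\sqrt{2\log N}-\sqrt{2\log k}+\epsilon\sqrt{\log N}\Big).
$$

Section S2 gives the proof. The two parts match when $h=N^{-o(1)}$. The linear growth in $N$ found in [1] is thus particular to column sums. The penalty that no feature-first rule can avoid grows like $\sqrt{\log(Nh)}$.

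Even vanishing error triggers this penalty. Take $N=D$, $k=m=\lceil N^{3/4}\rceil$ and $\eta=\sigma N^{-1/8}$. The leading-order conditions on $\mu/\sigma$ are as follows.

| Selector | Sufficient in [1] | This paper |
|---|---|---|
| Joint | $\sqrt{2\log N}$ | $2N^{-1/8}$, necessary and sufficient |
| Feature-first | $2N^{1/8}$, for column sums | $(\sqrt{7/8}-\sqrt{3/4})\sqrt{2\log N}$, necessary for every rule |

### 3.3 Feature-Wise Calibration Perturbations

We now allow arbitrary increasing maps $g_j$.

**Theorem 3 (Calibration-free recovery).** *Let the noise be Gaussian.*

*(a) For $L>0$, put*

$$
\gamma=\max\left\{\frac{2k\min(1,\mu/\sigma)}{N\phi(L)},\ \sqrt{\frac{24\log(2ND/\delta)}{N\phi(L)}}\right\}.
$$

*If $\gamma\le1$ and $\mathbb E[\mu/\sigma+Z]_L\ge T+2\gamma+4\eta/\sigma$, the rank QUBO recovers with probability at least $1-2\delta$.*

*(b) If $k/N\to0$, the rank QUBO recovers with probability $1-o(1)$ whenever*

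$$
\min\big\{\mu,\ \sigma\sqrt{2\log(N/k)}\big\}\ge(1+\epsilon)(\sigma\theta+4\eta).
$$

Section S3 gives the proof. The size of the distortions $g_j$ appears nowhere in these conditions. Only the residual error $\eta$, which can reorder entries within a column, has a cost.

**Proposition 4 (Limits under feature-wise distortion).** *Let the noise be Gaussian.*

*(a) For $\eta=0$ and any $\mu$, there are maps $g_j$ under which every estimator succeeds with probability at most $\binom Nk^m/\mathcal M$. Under the same maps, the output of every feature-first rule is independent of $F^\star$.*

*(b) If $\mu\le4\eta$, there are $g_j$ and $\Delta$ under which $\widehat W$ is independent of $F^\star$.*

Section S3 gives the proof. Part (b) shows that the coefficient 4 in Theorem 3 cannot be lowered. Part (a) yields our main conclusion.

**Corollary 5 (Calibration is unnecessary or indispensable).** *Let the noise be Gaussian and $\eta=0$. Assume*

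$$
\frac kN\to0,\qquad \frac{\log k}{m}+\frac{\log m}{k}=o\Big(\log\frac Nk\Big),\qquad
\frac{\log\mathcal M}{km\log(N/k)}\to\kappa . \tag{4}
$$

*(a) If $\kappa<1$, the rank QUBO recovers with probability $1-o(1)$ for all maps $g_j$ once $\mu\ge(1+\epsilon)\sigma\theta$. At $\mu\le(1-\epsilon)\sigma\theta$, every estimator fails with probability $1-o(1)$ even with perfect calibration.*

*(b) If $\kappa>1$, then for every $\mu$ there are maps $g_j$ under which every estimator fails with probability $1-o(1)$.*

The middle condition in (4) holds for bounded budgets, and whenever $k\le e^m$ and $m\le e^k$. If $D,k,m$ are fixed, then $\kappa=1/m$, so selecting two features already makes calibration unnecessary. If $k,m,D$ and $N/k$ all grow as positive powers of $N$, then $\kappa=0$.

**Unknown noise laws.** In the small-signal regime, the same weights work without tail assumptions.

**Proposition 6 (Non-Gaussian noise).** *Replace $\sigma\xi_{ij}$ by independent draws from a fixed distribution $G$ with a positive, bounded, continuous density. Let $\eta=0$, $k/N\to0$ and $\theta\to0$. Define*

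$$
c_G=\int\frac{G'(x)^2}{\phi(\Phi^{-1}(G(x)))}\,dx\in(0,\infty].
$$

*For each fixed $c\in(0,c_G)$, the rank QUBO recovers with probability $1-o(1)$ if $\mu\ge\theta/c$. If $G$ has standard deviation $\sigma_G<\infty$, then $c_G\ge1/\sigma_G$, with equality only for Gaussian $G$.*

Section S4 gives the proof. For every such non-Gaussian law with finite variance, uncalibrated ranks therefore succeed strictly below $\sigma_G\theta$. The first assertion also covers Cauchy noise.

## 4 CG-XY-QAOA with Rank Weights

### 4.1 Cost Hamiltonian

With selection bits $s_i$ and $f_j$, the cost is $-\sum_{i,j}(A_{ij}+L)s_if_j$. The shift by $L$ is constant on feasible states and puts the weights in $[0,2L]$. They can therefore enter the phase separator of [1] with the same $N+D$ qubits, coupling pattern and mixers. For fixed angles, the whole circuit is invariant under the maps $g_j$.

Marginal rewards $a_i$ and $b_j$ may be added. On feasible states they are equivalent to the entrywise perturbation $a_i/m+b_j/k$, which Lemma S1 accommodates.

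### 4.2 Cost-Term Sparsification

For bounded budgets, almost all couplings can be deleted. The next result allows a different unknown noise law in each feature.

**Proposition 7 (Sparse binary weights).** *Let $\eta=0$, and let the sub-Gaussian noise within each column have a common continuous law. For $\delta\le1/5$, put*

$$
q=(kN/\delta)^{-1/m}(mD/\delta)^{-1/k},
$$

*and assume $qN\ge2k$. Give weight one to the $\lfloor qN\rfloor$ largest entries of each column and weight zero to the rest. The resulting QUBO recovers with probability at least $1-5\delta$ if*

$$
\mu\ge\sigma\sqrt{2\log(2m/(q\delta))}+\sigma\sqrt{2\log(km/\delta)} .
$$

Section S4 gives the proof. For fixed $k,m,\delta$ and $\kappa<1$, the condition $qN\ge 2k$ eventually holds and the required signal is at most $\sigma(\theta+O(1))$. The sharp threshold is then reached with a fraction $O(N^{-1/m}D^{-1/k})$ of the $ZZ$ terms.

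### 4.3 Complexity Analysis

Ranking takes $O(ND\log N)$ time. Enumerating $F$ and keeping its best $k$ rows solves (1) in $O(\binom Dm Nm)$ time. For large budgets, a convex program is available.

**Proposition 8 (Polynomial-time recovery).** *Consider maximizing $\langle U,X\rangle$ over $X\in[0,1]^{N\times D}$, subject to $\sum X_{ij}=km$ and the nuclear-norm bound $\|X\|_*\le\sqrt{km}$. Theorems 1(a) and 3(a) hold for this program, with unique maximizer $\mathbf 1_{P^\star}$, when $T$ is replaced by*

$$
C\left(\sqrt{\frac{N+D}{km}}+\sqrt{\frac{\log(ND/\delta)}{\min(k,m)}}\right)
$$

*for an absolute constant $C$.*

Section S4 gives the proof. In the example of Section 3.2 this quantity is $O(N^{-1/4})$, so the joint threshold in the table is attained in polynomial time.

## 5 Discussion

### 5.1 Main Findings

An increasing distortion can erase all the information in a column's empirical distribution. It cannot change which samples rank highly in several columns at once. Feature-first rules use only the former, while the rank QUBO uses the latter. When $\kappa<1$ in (4), these coincidences of rank suffice for optimal recovery.

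### 5.2 Limitations and Future Work

This paper reports no experiments and does not revisit the hardware measurements of [1]. Its guarantees concern the optimum of the objective, not the probability that QAOA samples it. The mask in Proposition 7 is not aligned to a hardware graph. The constants are not optimized, and (2) can be the smaller bound on small instances.

The model has one-sided anomalies and independent noise. The lower bounds assume Gaussian noise, and Theorem 2(a) and Proposition 4(a) use data-dependent perturbations. We do not settle $\kappa=1$, the rank threshold outside (4), or the exact threshold when both kinds of calibration error are present.

## 6 Conclusion

Under entrywise error, joint selection has the exact threshold $2\eta+\sigma\theta$ and can outperform every feature-first rule by a polynomial factor. Under feature-wise distortion, rank weights remove calibration sensitivity altogether and preserve the optimal threshold, up to the boundary where recovery becomes impossible.

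# Supplementary Material

We rescale to $\sigma=1$ and use three standard facts [18].

- A signed sum of $n$ of the $\xi_{ij}$ exceeds $\sqrt{2n\ell}$ with probability at most $e^{-\ell}$.
- A centered $K$-Lipschitz function of a standard Gaussian vector is $K$-sub-Gaussian.
- The maximum of $n$ independent standard normals has mean $\sqrt{2\log n}+O(1)$.

For a competitor $P=S\times F\ne P^\star$, write $s=|S\setminus S^\star|$ and $f=|F\setminus F^\star|$. Then

$$
d:=|P\setminus P^\star|=|P^\star\setminus P|=sm+fk-sf\ge\max(sm,fk).
$$

## S1 Joint Recovery under Entrywise Error

**Lemma S1.** *With probability at least $1-\delta$, the following holds for all $U$, $c_0$ and $\nu\ge T$. If $U_{ij}\ge c_0+\nu+\xi_{ij}$ on $P^\star$ and $U_{ij}\le c_0+\xi_{ij}$ elsewhere, then the QUBO on $U$ recovers.*

*Proof.* Let $\Xi=B_\xi(S,F)-B_\xi(S^\star,F^\star)$. It suffices to show $\Xi<Td$ for every competitor. Put

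$$
u=\log(8/\delta)\ge2,\qquad \rho=\sqrt{u/\min(k,m)},\qquad t=\theta+3\rho,\qquad z=s/k+f/m .
$$

Since $sf\le kmz^2/4$, we have $d\ge km\,z(1-z/4)$.

*Near competitors: $z\le\epsilon^2/4$.* With $\mathbf a=\mathbf 1_S-\mathbf 1_{S^\star}$ and $\mathbf b=\mathbf 1_F-\mathbf 1_{F^\star}$,

$$
\Xi=\mathbf a^\top\xi\,\mathbf 1_{F^\star}+\mathbf 1_{S^\star}^\top\xi\,\mathbf b+\mathbf a^\top\xi\,\mathbf b .
$$

Consider the row sums of $\xi$ over $F^\star$. Except with probability $2e^{-u}$, those outside $S^\star$ are all at most $\sqrt{2m(\log(N-k)+u)}$, and those inside are all at least $-\sqrt{2m(\log k+u)}$. The first term of $\Xi$ is then at most $smt$. By symmetry, the second is at most $fkt$, except with probability $2e^{-u}$.

The third term is a signed sum of $4sf$ entries. There are at most $(k(N-k))^s(m(D-m))^f$ competitors with given $(s,f)$. Set

$$
\ell=s\big(\log(k(N-k))+u\big)+f\big(\log(m(D-m))+u\big)\le t^2km\,z/2 .
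$$

Except with probability $\sum_{s,f\ge1}e^{-(s+f)u}\le e^{-u}$, the third term is always at most $\sqrt{8sf\ell}\le t\,km\,z^{3/2}$. Hence

$$
\frac{\Xi}{d}\le t\,\frac{1+\sqrt z}{1-z/4}\le t\,\frac{1+\epsilon/2}{1-\epsilon^2/16}\le(1+\epsilon)t<T .
$$

*Far competitors: $z>\epsilon^2/4$.* The function $z(1-z/4)$ increases on $[0,2]$, so $d\ge km\epsilon^2/5$. Now put $\ell=s\log(N/k)+f\log(D/m)$. From $d\ge\max(sm,fk)$ and $\binom Nk\ge(N/k)^k$ we get $2\ell/d\le\theta_{\rm blk}^2$. Moreover,

$$
\sum_Pe^{-\ell}\le\Big(\sum_s\binom ks\frac{k^s}{s!}\Big)\Big(\sum_f\binom mf\frac{m^f}{f!}\Big)\le e^{2(k+m)} .
$$

The set $P^\star\setminus P$ takes at most $2^{k+m}$ values. So, except with probability $2e^{-u}$, every competitor satisfies

$$
\sum_{P\setminus P^\star}\xi_{ij}\le\sqrt{2d(\ell+2(k+m)+u)},\qquad
-\sum_{P^\star\setminus P}\xi_{ij}\le\sqrt{2d(k+m+u)} .
$$

Since $k+m\le km\rho^2$ and $u\le km\rho^2$, far competitors have

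$$
\Xi/d\le\theta_{\rm blk}+(\sqrt{30}+\sqrt{20})\rho/\epsilon<T .
$$

The total failure probability is at most $7e^{-u}<\delta$. ∎

**Proof of Theorem 1(a).** Apply Lemma S1 with $c_0=\eta$ and $\nu=\mu-2\eta$. ∎

**The confidence term.** We have $m\theta^2\ge2\log(N-1)$ and $k\theta^2\ge2\log(D-1)$. The first bound also gives $k\theta^2\ge2\log(N-1)/D$. Thus $\min(k,m)\theta^2\to\infty$, however $D$ varies. Letting the slack and $\delta$ in $T$ tend to zero slowly gives $T=(1+o(1))\theta$.

**Proof of Theorem 1(b).** Let $\eta'=\min(\eta,\mu/2)$. Take $\Delta=-\eta'$ on $P^\star$ and $\Delta=\eta'$ elsewhere. Up to a known constant, we observe the clean model with signal $\nu=(\mu-2\eta)_+\le(1-\epsilon)\theta$. If $\nu=0$, the success probability is $1/\mathcal M$. Otherwise the Bayes estimator is the maximizer of (1). Passing to subsequences, we may assume that one fixed term attains the maximum defining $\theta$.

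If $\theta=\theta_{\rm row}$, the largest outside row sum over $F^\star$ exceeds the smallest planted row sum by $m(\theta-\nu)+O_P(\sqrt m)$. This is positive with probability tending to one, because $m\theta^2\to\infty$. A row swap then improves on the planted pair. The case $\theta=\theta_{\rm col}$ is symmetric.

If $\theta=\theta_{\rm blk}$, let $\mathcal L$ be the likelihood ratio of the true hypothesis against pure noise. Splitting on $\{\mathcal L>y\}$ and averaging over hypotheses bounds any success probability by $\Pr(\mathcal L>y)+y/\mathcal M$. Here $\log\mathcal L$ is normal with mean $km\nu^2/2\le(1-\epsilon)\log\mathcal M$ and variance twice its mean. With $y=\mathcal M^{1-\epsilon/2}$, Chebyshev's inequality gives the bound $8/(\epsilon^2\log\mathcal M)+\mathcal M^{-\epsilon/2}\to0$. ∎

## S2 Feature-First Rules

Write $z_i$ for the noise in one planted column and $y_i=z_i+\mu\mathbf 1\{i\in S^\star\}$. Parenthesized subscripts denote increasing order statistics.

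**Lemma S2.** *Under the assumptions of Theorem 2(a), with probability $1-o(1)$ we have $0\le y_{(r)}-z_{(r)}\le2\eta$ for all $r$.*

*Proof.* Order statistics are monotone and 1-Lipschitz in the sup norm. This gives the lower bound and settles the case $\mu\le2\eta$. Otherwise, put $\mu_0=\mu-2\eta+h$ and $y_i^0=z_i+\mu_0\mathbf 1\{i\in S^\star\}$. It suffices to prove $y^0_{(r)}\le z_{(r)}+h$ for all $r$.

Define

$$
n_1(x)=\#\{i\in S^\star:x+h-\mu_0<z_i\le x\},\qquad
n_0(x)=\#\{i\notin S^\star:x<z_i\le x+h\}.
$$

Then $\#\{i:y_i^0>x+h\}\le\#\{i:z_i>x\}+n_1(x)-n_0(x)$. If $n_1\le n_0$ everywhere, taking $x=z_{(r)}$ proves the claim.

*Planted entries.* Daniels' inequality [19, Ch. 9] states that the empirical distribution function of a continuous i.i.d. sample exceeds $K$ times the true one somewhere with probability at most $1/K$. Apply it to both tails with $K=\log N$. Put $b=\sqrt{2\log(k\log N)}$ and $w=\operatorname{dist}(x,[0,\mu_0])$. With probability $1-o(1)$, for all $x$,

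$$
n_1(x)\le k\log N\cdot\min\{\Phi(x),1-\Phi(x-\mu_0)\}\le e^{(b^2-w^2)/2}.
$$

If $w>b$, this forces $n_1(x)=0$. If $w\le b$, put $t=b+\mu_0$. Then $|x|\le w+\mu_0\le t$, and

$$
b^2-w^2\le t^2-(w+\mu_0)^2\le t^2-x^2 .
$$

So it remains to show $n_0(x)\ge e^{(t^2-x^2)/2}$ for $|x|\le t$.

*Other entries.* Partition the line into half-open cells of length $h/2$. At most $(4t+2)/h$ cells lie in $[-t,t+1]$. Each of them has expected count at least

$$
K_0=\frac{Nh}{11}e^{-(t+1)^2/2}.
$$

For $|x|\le t$, the interval $(x,x+h]$ contains one of these cells. That cell has expected count at least

$$
\frac{Nh}{4}\phi(|x|+1)\ge K_0e^{(t^2-x^2)/2}.
$$

For large $N$, the assumption on $\mu$ gives $t+1\le\sqrt{2\log(Nh)}-\frac\epsilon2\sqrt{\log N}$. Hence $K_0\ge N^{\epsilon^2/8}/11\ge2$. By Chernoff's bound, all these cells contain at least half their expected counts, except with probability $(4t+2)Ne^{-K_0/8}=o(1)$. This gives the required bound on $n_0$. ∎

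**Proof of Theorem 2(a).** Add $\eta$ to every non-planted column. In each planted column where the event of Lemma S2 holds, replace $y_{(r)}$ by $z_{(r)}+\eta$ for every $r$. Leave the remaining planted columns unchanged. This perturbation is admissible.

The sorted columns are independent. The law of a sorted planted column is within total variation $\pi=o(1)$ of the law of a sorted non-planted column.

Reveal all but one uniformly chosen planted feature. The last is uniform over $D-m+1$ candidates. Giving its column the non-planted law changes probabilities by at most $\pi$ and makes the data independent of its identity. This proves the first bound.

Let $p_1$ and $p_0$ be the average selection probabilities of planted and non-planted features. Exchanging the roles of two features changes the law of the data by at most $2\pi$, so $p_1-p_0\le2\pi$. Since $mp_1+(D-m)p_0=m$, we obtain $p_1\le m/D+2\pi$. ∎

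**Proof of Theorem 2(b).** All non-planted column maxima are at most $\eta+\sqrt{2\log(ND)}+O_P(1)$. By Gaussian concentration and a union bound, all planted column maxima are at least $\mu-\eta+\sqrt{2\log k}-\sqrt{2\log m}-O_P(1)$. The two groups separate because $\log m\le\log D=o(\log N)$. ∎

## S3 Recovery from Ranks

**Lemma S3.** *Let $Y_1,\dots,Y_N$ be independent and continuous, with average distribution function $H$. Suppose $0<\gamma\le1$ and $\|H-\Phi\|_\infty\le\gamma\phi(L)/2$. Then*

$$
\Pr\Big(\max_r\big|[Y_{(r)}]_L-v_r\big|>\gamma\Big)\le2Ne^{-N\gamma^2\phi(L)/24}.
$$

*Proof.* Fix $r$ and put $x=v_r+\gamma$. The event $[Y_{(r)}]_L>x$ is empty unless $x<L$. In that case $[v_r,x]\subset[-L,L]$ and $\Phi(v_r)\ge(r-\frac12)/N$. Let

$$
\omega=\Phi(x)-\Phi(v_r)\ge\gamma\phi(L).
$$

On this event, the empirical distribution function satisfies

$$
\widehat H(x)\le\frac{r-1}{N}<\Phi(x)-\omega\le H(x)-\frac\omega2 .
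$$

Let $z$ be the endpoint of $[v_r,x]$ with the larger absolute value, so that $\omega\ge\gamma\phi(z)$. Mills' bound $\Phi(-|z|)\le1.26\,\phi(z)$ gives

$$
\frac{\operatorname{Var}(N\widehat H(x))}{N}\le\min\{H(x),1-H(x)\}\le\Phi(-|z|)+\frac{3\omega}2\le\frac{2.76\,\omega}{\gamma}.
$$

Bernstein's inequality now bounds the probability by

$$
\exp\Big(-\frac{N\omega^2/4}{2(2.76\,\omega/\gamma+\omega/6)}\Big)\le e^{-N\omega\gamma/24}\le e^{-N\gamma^2\phi(L)/24}.
$$

The lower deviation follows by reflection, since $v_{N+1-r}=-v_r$. A union bound over $r$ finishes the proof. ∎

**Proof of Theorem 3(a).** In every column of $W^\star$, we have $\|H-\Phi\|_\infty\le(k/N)\min(1,\mu)$. With probability at least $1-\delta$, Lemma S3 therefore controls all columns simultaneously.

Suppose entry $(i,j)$ has observed rank $r$. Then $W^\star_{ij}+\Delta_{ij}$ is the $r$th order statistic of column $j$ of $W^\star+\Delta$. The perturbation moves each entry and each order statistic by at most $\eta$. So $W^\star_{ij}$ is within $2\eta$ of the $r$th order statistic of column $j$ of $W^\star$. It follows that

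$$
\big|A_{ij}-[W^\star_{ij}]_L\big|\le\gamma+2\eta\qquad\text{for all }i,j .
$$

The variables $[W^\star_{ij}]_L$ are independent and, after centering, 1-sub-Gaussian. Their mean is $\mathbb E[\mu+Z]_L$ on $P^\star$ and zero elsewhere. Apply Lemma S1 with $c_0=\gamma+2\eta$ and $\nu=\mathbb E[\mu+Z]_L-2\gamma-4\eta$. ∎

**Proof of Theorem 3(b).** Put $\Lambda=\log(N/k)$ and $\bar\mu=\min(\mu,\sqrt{2\Lambda})$. Then $N\phi(L)=k\Lambda^2$ and $L=(1-o(1))\sqrt{2\Lambda}$. Choose the parameters in $T$ so that $\delta\to0$ and $T=(1+o(1))\theta$. For large $N$, we have $1/k\le T^2\le2\Lambda$.

*The signal survives clipping.* The function $x\mapsto\mathbb E[x+Z]_L$ is increasing and vanishes at zero. Its derivative is at least $\Pr(|Z|<\sqrt L)$ on $[0,L-\sqrt L]$. Hence $\mathbb E[\mu+Z]_L\ge(1-o(1))\bar\mu$.

*The ranking error is negligible.* The first term of $\gamma$ is $2\min(1,\mu)/\Lambda^2=o(\min(1,\bar\mu))$.

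For the second term, note that $\log k\le k\theta^2/2$. This follows from $\theta_{\rm row}$ if $k\ge m$ and from $\theta_{\rm col}$ if $k<m$. Also $\log D\le\log(2m(D-m))\le\log2+k\theta^2/2$. Therefore $\log(2ND/\delta)\le\Lambda+kT^2$. The square of the second term is thus at most

$$
\frac{24(\Lambda/k+T^2)}{\Lambda^2}\le\min\Big\{\frac{72}{\Lambda},\ \frac{24(\Lambda+1)T^2}{\Lambda^2}\Big\}. \tag{S1}
$$

So $\gamma=o(1)$ and $\gamma=o(\bar\mu)$. Since $T+4\eta\le(1+o(1))\bar\mu/(1+\epsilon)$, part (a) applies. ∎

**Proof of Proposition 4.** (a) Let $g_j$ be an increasing function that sends the entries of column $j$ to their ranks. Every sorted column is then $(1,\dots,N)$, which proves the feature-first claim.

The rank vectors of different columns are independent. In a non-planted column, the rank vector is uniform. In a planted column, its law is invariant under the $k!(N-k)!$ row permutations that preserve $S^\star$. Each rank vector therefore has probability at most $\binom Nk/N!$.

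Under any planted pair, the law of the data is thus at most $\binom Nk^m$ times the uniform law. Summing over the disjoint decision regions of an estimator and dividing by $\mathcal M$ proves the bound.

(b) In planted columns, take $\Delta=-\mu/4$ on $S^\star$ and $\Delta=\mu/4$ elsewhere, with $g_j(x)=x-\mu/4$. In the other columns, reverse all three signs. Then $\widehat W_{ij}=\frac\mu2\mathbf 1\{i\in S^\star\}+\xi_{ij}$ for all $j$. ∎

**Proof of Corollary 5.** Using $\sqrt{2\log N}\le\sqrt{2\Lambda}+\sqrt{2\log k}$ and its analogue for columns, we get

$$
\theta_{\rm row}\le\theta_{\rm blk}+\sqrt{8\log k/m},\qquad
\theta_{\rm col}\le\theta_{\rm blk}+\sqrt{8\log m/k}.
$$

If $\kappa<1$, condition (4) gives $\theta=(\sqrt\kappa+o(1))\sqrt{2\Lambda}$. Decrease $\epsilon$ until $(1+\epsilon)\sqrt\kappa<1$ and apply Theorem 3(b). The converse is Theorem 1(b).

If $\kappa>1$, Proposition 4(a) bounds the success probability by $\exp(km(\Lambda+1)-\log\mathcal M)$, which tends to zero. ∎

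## S4 Non-Gaussian, Sparse and Convex Variants

**Proof of Proposition 6.** Increasing $\mu$ can only raise ranks on $P^\star$ and lower ranks elsewhere. This preserves recovery, so we may take $\mu=\theta/c\to0$.

Let $J=\Phi^{-1}\circ G$ and $Q=J^{-1}$. Write the noise as $Q(Z_{ij})$ with $Z_{ij}$ standard normal. The matrix $Y=J(W^\star)$ has the observed ranks. It equals $Z_{ij}$ outside $P^\star$ and $J(Q(Z_{ij})+\mu)$ on $P^\star$.

The function $J'\circ Q$ is positive and continuous, and $\mathbb EJ'(Q(Z))=c_G$. Choose a compactly supported Lipschitz function $w$ with $0\le w<J'\circ Q$ and $c':=\mathbb Ew(Z)>c$. By uniform continuity on compact sets, for small $\mu$ we have

$$
J(Q(z)+\mu)\ge z+\mu w(z)\qquad\text{for all }z .
$$

Each column of $Y$ satisfies $\|H-\Phi\|_\infty\le(k/N)\mu\|G'\|_\infty$. By (S1), Lemma S3 applies to all columns with $\gamma=o(\theta)$ and failure probability $o(1)$. Thus

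$$
A_{ij}\ge[Z_{ij}+\mu w(Z_{ij})]_L-\gamma\ \text{ on }P^\star,\qquad
A_{ij}\le[Z_{ij}]_L+\gamma\ \text{ elsewhere}.
$$

The clipped variables are independent and, after centering, $(1+o(1))$-sub-Gaussian. For large $L$, their means are $\mu c'$ and zero respectively. Since $\mu c'-2\gamma=(c'/c-o(1))\theta$, Lemma S1 gives recovery after rescaling.

Finally, Jensen's inequality, Gaussian integration by parts and Cauchy–Schwarz give

$$
c_G=\mathbb E\frac1{Q'(Z)}\ge\frac1{\mathbb EQ'(Z)}=\frac1{\operatorname{Cov}(Z,Q(Z))}\ge\frac1{\sigma_G}.
$$

Equality forces $Q$ to be affine. ∎

**Proof of Proposition 7.** Put $r=\lfloor qN\rfloor$ and $t=\sqrt{2\log(2m/(q\delta))}$. Call an entry *marked* if it has weight one. Except with probability $\delta$, every entry of $W^\star$ on $P^\star$ is at least $t$.

In a planted column, the expected number of other entries at least $t$ is at most $Nq\delta/(2m)$. Since $r-k+1\ge qN/2$, Markov's inequality shows that each planted column has at most $r-k$ such entries, except with total probability $\delta$. So the event $\mathcal E$ that all of $P^\star$ is marked has probability at least $1-2\delta$.

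Given $\mathcal E$, the columns remain independent. In a planted column, the other marks form a uniform $(r-k)$-subset of the $N-k$ remaining rows. In a non-planted column, the marks form a uniform $r$-subset of all rows. Both densities are at most $q$. A given competitor is therefore fully marked with probability at most

$$
q^d\le\Big(\frac{\delta}{kN}\Big)^s\Big(\frac{\delta}{mD}\Big)^f .
$$

There are at most $(kN)^s(mD)^f/(s!\,f!)$ competitors with given $(s,f)$. Summing gives $e^{2\delta}-1\le3\delta$. ∎

**Proof of Proposition 8.** We adapt the nuclear-norm argument of [5]. It suffices to prove Lemma S1 for the convex program with the new value of $T$.

Put $\mathbf a=\mathbf 1_{S^\star}/\sqrt k$ and $\mathbf b=\mathbf 1_{F^\star}/\sqrt m$, and let $\xi^\perp=(I-\mathbf a\mathbf a^\top)\xi(I-\mathbf b\mathbf b^\top)$. With probability at least $1-\delta$, for an absolute constant $C_1$,

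$$
\|\xi\|_{\rm op}\le C_1\sqrt{N+D+\log(1/\delta)},\qquad
\|\xi-\xi^\perp\|_\infty\le C_1\sqrt{\frac{\log(ND/\delta)}{\min(k,m)}} .
$$

The first bound is [20, Theorem 4.4.5]. The second is a union bound, because each entry of $\xi-\xi^\perp$ combines at most three averages of at least $\min(k,m)$ noise variables.

Let $X\ne X^\star:=\mathbf 1_{P^\star}$ be feasible, and put $E=\sum_{i,j}|X_{ij}-X^\star_{ij}|$. The matrix $X^\star-X$ is nonnegative on $P^\star$, nonpositive elsewhere, and sums to zero. Therefore

$$
\langle U,X^\star-X\rangle\ge\nu E/2-\langle\xi,X-X^\star\rangle .
$$

The matrix $\|\xi\|_{\rm op}\mathbf a\mathbf b^\top+\xi^\perp$ has operator norm $\|\xi\|_{\rm op}$, and $\langle\xi^\perp,X^\star\rangle=0$. The nuclear-norm constraint then gives

$$
\langle\xi^\perp,X-X^\star\rangle\le\|\xi\|_{\rm op}\big(\sqrt{km}-\langle\mathbf a\mathbf b^\top,X\rangle\big)=\frac{\|\xi\|_{\rm op}\,E}{2\sqrt{km}} .
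$$

Combining these bounds,

$$
\langle U,X^\star-X\rangle\ge\frac E2\Big(\nu-\frac{\|\xi\|_{\rm op}}{\sqrt{km}}-2\|\xi-\xi^\perp\|_\infty\Big),
$$

which is positive when $C$ is large enough. ∎
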